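\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Com}{\mathbb{C}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\br}{\mathsf{b}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{d_{\mathrm{tan}}}
\newcommand{\dd}{\xrightarrow[n]{(d)}}
\newcommand{\Proof}{\noindent\textbf{Proof. }}
\newcommand{\Proofof}[1]{\noindent\textbf{Proof of #1.} }
\newcommand{\fin}{~$\Box$\medskip}
\DeclareMathOperator{\cov}{cov}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{exm}[lem]{Example}
\newtheorem{rem}[lem]{Remark}

\begin{document}

\begin{center}
{\LARGE\bf Sorted random polygonal lines\\[2mm] and the Brownian bridge}
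\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Take $n$ independent angles with distribution $\mu$, sort them, and draw
steps of length $1/n$ in these directions. Marckert and Renault showed that
the resulting curve has Gaussian fluctuations of order $1/\sqrt n$ around a
deterministic curve. In this article, we give a short proof of their
functional limit theorem, for every $\mu$. It consists of one recursive
inequality and one integration by parts, and the only limit theorem it quotes
is that of de Moivre and Laplace for a fair coin. Additionally, we show that
the second assertion of their theorem, on the Hausdorff distance between the
two curves, is false as stated. It holds for the tangential distance, and we
determine the correct limit law for the Hausdorff distance, again for
every~$\mu$.
\end{abstract}

\section{Introduction}

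Sorting the steps of a planar random walk by direction is a simple way to
produce a random convex curve (see Davydov \& Vershik~\cite{DV}). Marckert \&
Renault~\cite{MR} consider $n$ steps of length $1/n$ whose directions are
i.i.d.\ with distribution $\mu$. The sorted walk $B_n$ approaches a curve
$\BB_\mu$, which bounds a compact convex set when $\int e^{ix}d\mu(x)=0$.
Their main limit theorem \cite[Theorem~2.8]{MR} (we refer to the arXiv version
throughout) has two assertions. The first one is that the difference between
the points of $B_n$ and $\BB_\mu$ with tangent direction $\theta$, multiplied
by $\sqrt n$, converges to a Gaussian process $(G_\theta)$. The second one is
that the largest of these differences equals the Hausdorff distance
$d_H(B_n,\BB_\mu)$, so that $\sqrt n\,d_H(B_n,\BB_\mu)$ converges to
$\sup_\theta|G_\theta|$.

Several proofs of the first assertion are available. The original one obtains
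tightness by Poissonisation, treats the atomic and diffuse parts of $\mu$
separately, and uses exponential and maximal inequalities; a variant appears
in~\cite{MR2}. A remark of Rio, recorded in~\cite{MR2}, reduces the assertion
to the central limit theorem for Vapnik--Chervonenkis classes~\cite{VW}. One
may also reduce it to Donsker's theorem on the empirical process~\cite{Don} by
an integration by parts, a classical device (see Radulovi\'c \&
Wegkamp~\cite{RW}). These two reductions are short, but they leave the
difficulty inside the theorem they quote. The first theorem rests on entropy
bounds and chaining. The second is usually proved through finite dimensional
distributions and a tightness criterion (Billingsley~\cite{Bil}), or derived
from the invariance principle for random walks (Marckert~\cite{Mar}).

\medskip

Our aim is a complete proof which needs none of this. We proceed as follows.

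\medskip

\noindent\textbullet~~First, we cut the time interval in two. The empirical
process and the Brownian bridge both split into a tent function and two
smaller copies of themselves. The copies have disjoint supports, and this makes
the splitting a contraction for the $L^4$ coupling distance associated with
the uniform norm. Hence this distance goes to $0$
(Proposition~\ref{pro:coupling}). The integration by parts then gives the first
assertion, for all $\mu$ at once. There is no tightness to check and no
convergence of finite dimensional distributions to establish.

\medskip

\noindent\textbullet~~The second assertion cannot be proved, since it fails
for a segment and for a circle (Section~\ref{sec:examples}): a displacement
along a curve is, to first order, invisible to the Hausdorff distance. It can
be corrected by changing either the distance or the limit, and we prove both
corrected forms (Theorem~\ref{thm:main}, 2) and 3)). The latter requires an
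additional deterministic lemma, proved in the appendix.

\medskip

The ingredients of the first step have a long history. The splitting is that
of L\'evy's construction of Brownian motion and of the dyadic scheme of
Koml\'os, Major \& Tusn\'ady~\cite{KMT}, and Chatterjee~\cite{Cha} builds
couplings of bridges by induction on halves. These two papers aim at sharp
rates and need fine estimates on binomial or hypergeometric laws (see
Krishnapur~\cite{Kri}). The way we solve the recursion is R\"osler's
contraction method~\cite{Ros}. The closest work is that of Neininger \&
Sulzbach~\cite{NS}, who prove the invariance principle by contraction in a
Zolotarev metric, from which weak convergence has to be recovered by a further
argument. Here it suffices to bound a maximum by a sum of fourth powers, as in
Kolmogorov's continuity criterion. Proposition~\ref{pro:coupling} is of course
a known statement; what we propose is its proof.

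\medskip

\noindent\textbf{Notations.}~We identify $\Com$ with $\R^2$, and $\dd$ denotes
convergence in distribution. The uniform norm is written $\|f\|$, and
$\|Y\|_4=(\E\|Y\|^4)^{1/4}$ for a random function or number $Y$. For non empty
subsets of the plane, bounded or not,
$d_H(A,A')=\sup_y|d(y,A)-d(y,A')|$; the supremum may be restricted to
$y\in A\cup A'$. The Brownian bridge $\br$ is the continuous centred Gaussian
process on $[0,1]$ with covariance $s(1-t)$ for $s\le t$. We use the standard
fact that $\|\br\|_4<\infty$, a consequence of the reflection principle.

\section{Convergence of the empirical curve}

In this section we define the two curves and state the theorem. The coupling
is built in Section~\ref{sec:coupling} and carried over to the curves in
Section~\ref{sec:transfer}.

\subsection{Curves associated with a measure and with a sample}

Let $\mu$ be any probability distribution on $[0,2\pi)$; we do not require
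$\int e^{ix}d\mu(x)=0$. Set $F_\mu(\theta)=\mu([0,\theta])$, and for
$t\in[0,1]$,
\[
F_\mu^{-1}(t)=\inf\{\theta\ge0: F_\mu(\theta)\ge t\},\qquad
\varphi(t)=\exp(iF_\mu^{-1}(t)),\qquad
Z_\mu(t)=\int_0^t\varphi(u)\,du .
\]
The curve $\BB_\mu$ is the range of $Z_\mu$. Let $X_1,\dots,X_n$ be i.i.d.\
with distribution $\mu$, and let $\hat X_1\le\dots\le\hat X_n$ be their order
statistics. The curve $B_n$ is the polygonal line through the points
\[
Z_n(k/n)=\frac1n\sum_{j=1}^k\exp(i\hat X_j),\qquad 0\le k\le n .
\]
For $\theta\in[0,2\pi]$, write $N_n(\theta)=\#\{j:X_j\le\theta\}$ and
\[
z_n(\theta)=Z_n(N_n(\theta)/n),\qquad z(\theta)=Z_\mu(F_\mu(\theta)),\qquad
W_n=\sqrt n\,(z_n-z).
\]
Borrowing a term from Bogachev \& Zarbaliev~\cite{BZ}, we call
$\dt(B_n,\BB_\mu)=\|z_n-z\|$ the \emph{tangential distance} between the two
curves.

We now describe the limits. The function $\varphi$ is left-continuous, has
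variation at most $2\pi$, and $\varphi(0)=1$. Let $d\varphi$ be the complex
measure on $[0,1)$ giving mass $\varphi(t)-\varphi(s)$ to $[s,t)$. For $f$
bounded and measurable on $[0,1]$, set
\begin{equation}\label{eq:L}
Lf(t)=f(t)+\int_{[0,1)}\big(f(t)-f(s\wedge t)\big)\,d\varphi(s).
\end{equation}
When $f$ is smooth and $f(0)=0$, this is $\int_0^t\varphi\,df$ integrated by
parts. The map $L$ is linear, preserves continuity, and satisfies
$\|Lf\|\le(1+4\pi)\|f\|\le14\|f\|$.

Let $C_t$ be the union of the two tangent half-lines $\R^+\varphi(t+)$ and
$\R^-\varphi(t-)$, the first being omitted for $t=1$ and the second for $t=0$.
For a continuous $g:[0,1]\to\Com$, set
\begin{equation}\label{eq:H}
T^g(x)=\bigcup_{t\,:\,Z_\mu(t)=x}\big(g(t)+C_t\big),\qquad
H(g)=\sup_{x\in\BB_\mu}d_H\big(T^g(x),T^0(x)\big).
\end{equation}
If $x$ is visited at a single time $t\in(0,1)$, at which $\varphi$ is
continuous, the distance in \eqref{eq:H} is that between two parallel lines.
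It equals $|\Im(g(t)/\varphi(t))|$, the size of the normal component of $g(t)$.
The general formula also covers corners, end points and multiple points.

\begin{theo}\label{thm:main}
Let $G=(L\br)\circ F_\mu$.\\
1) $W_n\dd G$ in $D([0,2\pi],\R^2)$ equipped with the Skorokhod topology. The
process $G$ is centred Gaussian and, with $Y=(\cos X_1,\sin X_1)$,
\begin{equation}\label{eq:cov}
\cov(G_\theta,G_{\theta'})=\cov\big(Y\one_{X_1\le\theta},\,Y\one_{X_1\le\theta'}\big).
\end{equation}
2) $d_H(B_n,\BB_\mu)\le\dt(B_n,\BB_\mu)$ for every $n\geq1$, and
$\sqrt n\,\dt(B_n,\BB_\mu)\dd\sup_\theta|G_\theta|$.\\
3) $\sqrt n\,d_H(B_n,\BB_\mu)\dd H(L\br)$.
\end{theo}

\begin{rem}
The process $G$ is the one in~\cite{MR}. Indeed, take disjoint intervals $I_j$
with masses $p_j>0$, and let $m_j$ and $\Sigma_j$ be the mean and covariance of
$Y$ given $X_1\in I_j$. By \eqref{eq:cov}, the increments of $G$ over $I_j$ and
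$I_k$ have covariance
\[
\one_{j=k}\,p_j\Sigma_j+(\one_{j=k}\,p_j-p_jp_k)\,m_jm_k^{\mathsf T}.
\]
They are thus distributed as $(\sqrt{p_j}\,\widetilde N_j+N_jm_j)_j$, where
the $\widetilde N_j\sim\mathcal N(0,\Sigma_j)$ and the Gaussian limit $(N_j)$
of the multinomial distribution are independent. This is how they are described
in~\cite{MR}. (The term $\one_{j=k}\,p_j$ of the multinomial covariance is
omitted there and restored in~\cite{MR2}.)
\end{rem}

\subsection{Empirical process and Brownian bridge}\label{sec:coupling}

Let $U_1,U_2,\dots$ be i.i.d.\ uniform on $(0,1)$. Set $\alpha_0=0$, and
\[
\alpha_n(t)=\frac1{\sqrt n}\sum_{j=1}^n(\one_{U_j\le t}-t),\qquad
\rho_n=\inf\|\alpha_n-\br\|_4,
\]
where the infimum is over all couplings of $\alpha_n$ and $\br$. Each $\rho_n$
is finite, since $\|\alpha_n\|\le\sqrt n$.

\begin{prop}\label{pro:coupling}
$\rho_n\to0$.
\end{prop}

\Proof For $f$ and $g$ vanishing at $0$ and $1$, let $f\oplus g$ be the
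function equal to $f(2t)$ on $[0,1/2]$ and to $g(2t-1)$ on $[1/2,1]$. Then
\begin{equation}\label{eq:max}
\|f\oplus g\|^4\le\|f\|^4+\|g\|^4 .
\end{equation}
Let $K$ be binomial $(n,1/2)$, and put $p=K/n$, $q=1-p$ and
$\xi_n=(2K-n)/\sqrt n$. Realise $\xi_n$ and a standard Gaussian variable $\xi$
by applying their quantile functions to the same uniform variable. By the
de Moivre--Laplace theorem, $\xi_n\to\xi$ a.s. The convergence also holds in
$L^4$, since $\E\xi_n^6\le15$.

Fix $\eta>0$, and for each $k\le n$ a coupling with
$\|\alpha_k-\br\|_4\le\rho_k+\eta$. Given $(K,\xi)$, draw two independent pairs
$(\alpha',\br')$ and $(\alpha'',\br'')$ from the couplings with indices $K$ and
$n-K$. Whatever the value of $(K,\xi)$, $\br'$ and $\br''$ are two independent
bridges, so they are independent of $(K,\xi)$. With $\Lambda(t)=\min(t,1-t)$,
set
\[
\alpha=\xi_n\Lambda+(\sqrt p\,\alpha')\oplus(\sqrt q\,\alpha''),\qquad
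\beta=\xi\Lambda+(\br'/\sqrt2)\oplus(\br''/\sqrt2).
\]
The process $\alpha$ is the empirical process of $K$ uniform points in the left
half of $[0,1]$ and $n-K$ in the right half, so it has the law of $\alpha_n$.
The process $\beta$ is a Brownian bridge: its covariance is
$st+s(1-2t)=s(1-t)$ for $s\le t\le1/2$, it is $\Lambda(s)\Lambda(t)=s(1-t)$ for
$s\le1/2\le t$, and the remaining case follows by symmetry. Now
\[
\alpha-\beta=\big(\sqrt p\,(\alpha'-\br')\big)\oplus\big(\sqrt q\,(\alpha''-\br'')\big)+R,
\]
where, by the triangle inequality and independence,
\[
\|R\|_4\le e_n:=\|\xi_n-\xi\|_4+2\,\big\|\sqrt p-1/\sqrt2\big\|_4\,\|\br\|_4\longrightarrow0 .
\]
Apply \eqref{eq:max}, use that $K$ and $n-K$ have the same law, and let
$\eta\to0$. We get
\begin{equation}\label{eq:rec}
\rho_n\le e_n+\big(2\,\E(p^2\rho_K^4)\big)^{1/4},
\qquad\text{with}\qquad 2\,\E(p^2)=\frac12+\frac1{2n}.
\end{equation}
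If $n\ge2$ and $\rho_n=\max_{k\le n}\rho_k$, then \eqref{eq:rec} gives
$\rho_n\le e_n+(3/4)^{1/4}\rho_n$. Hence the sequence $(\rho_n)$ is bounded.
Let $\ell$ be its upper limit. Since $K\to\infty$ in probability,
\eqref{eq:rec} gives $\ell\le2^{-1/4}\ell$, that is $\ell=0$.\fin

\subsection{From the empirical process to the curve}\label{sec:transfer}

\Proofof{Theorem \ref{thm:main} 1)}
Take $X_j=F_\mu^{-1}(U_j)$. For $f=\one_{[u,1]}$, the integrand in \eqref{eq:L}
is $\one_{s<u\le t}$, so that $Lf=\varphi(u)\one_{[u,1]}$. Integrating over
$u$, we see that $L$ sends the function $t\mapsto t$ to $Z_\mu$. Therefore
\begin{equation}\label{eq:key}
Z_\mu(t)+\frac{L\alpha_n(t)}{\sqrt n}=\frac1n\sum_{j=1}^ne^{iX_j}\one_{U_j\le t}.
\end{equation}
The events $\{U_j\le F_\mu(\theta)\}$ and $\{X_j\le\theta\}$ coincide, so
$W_n=(L\alpha_n)\circ F_\mu$. By Proposition~\ref{pro:coupling}, there are
couplings for which
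\begin{equation}\label{eq:close}
\|W_n-G\|_4\le14\,\|\alpha_n-\br\|_4\longrightarrow0 .
\end{equation}
The Skorokhod distance is at most the uniform one, so $W_n\dd G$. The process
$G$ is c\`adl\`ag because $L\br$ is continuous, and it is centred Gaussian as a
linear image of $\br$. Finally $\br$ and $\alpha_1$ have the same covariance.
By Fubini's theorem so do $G$ and $W_1$, which is \eqref{eq:cov}.\fin

\Proofof{Theorem \ref{thm:main} 2)}
The convergence of $\sqrt n\,\dt(B_n,\BB_\mu)=\|W_n\|$ follows from
\eqref{eq:close}. Set $F_\mu(0-)=0$ and $z(0-)=z_n(0-)=0$. The intervals
$[F_\mu(\theta-),F_\mu(\theta)]$ cover $[0,1]$, and $Z_\mu$ is affine on each of
them. Thus $\BB_\mu$ is the union of the segments $[z(\theta-),z(\theta)]$, and
likewise $B_n$ is the union of the segments $[z_n(\theta-),z_n(\theta)]$. The
end points of corresponding segments are within $\|z_n-z\|$ of each other, and
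the inequality follows.\fin

\section{The Hausdorff distance}

We first derive the limit law of $\sqrt n\,d_H(B_n,\BB_\mu)$, and then compare
it with that of $\sup_\theta|G_\theta|$ on two examples.

\subsection{Small perturbations of a curve}

For a bounded $g:[0,1]\to\Com$, let $\BB^g$ be the range of $Z_\mu+g$. Clearly
$d_H(\BB^g,\BB^h)\le\|g-h\|$. The following lemma is proved in the appendix.

\begin{lem}\label{lem:deriv}
If $g$ is continuous, then $d_H(\BB^{\eps g},\BB_\mu)/\eps\to H(g)$ as
$\eps\downarrow0$.
\end{lem}

\Proofof{Theorem \ref{thm:main} 3)}
The $U_j$ are a.s.\ distinct and $F_\mu^{-1}$ is non decreasing. By
\eqref{eq:key}, $\BB^{L\alpha_n/\sqrt n}$ is therefore the set
$\{Z_n(k/n),0\le k\le n\}$, which is within Hausdorff distance $1/n$ of $B_n$.
Hence
\[
\Big|\sqrt n\,d_H(B_n,\BB_\mu)-\sqrt n\,d_H\big(\BB^{L\br/\sqrt n},\BB_\mu\big)\Big|
\le\frac1{\sqrt n}+14\,\|\alpha_n-\br\| .
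\]
The right-hand side goes to $0$ in probability under the couplings of
Proposition~\ref{pro:coupling}. By Lemma~\ref{lem:deriv}, the second term on
the left converges to $H(L\br)$ for each fixed path of $\br$, and thus in
distribution.\fin

\subsection{The segment and the circle}\label{sec:examples}

In \cite[Theorem 2.8, 2)]{MR} it is stated that
$d_H(B_n,\BB_\mu)=\|z_n-z\|$, and that $\sqrt n\,d_H(B_n,\BB_\mu)\dd\|G\|$.
Both claims fail for the two measures below, which satisfy
$\int e^{ix}d\mu(x)=0$.

\begin{exm}
Let $\mu=\frac12(\delta_0+\delta_\pi)$, and write $N_n(0)/n=\frac12+\Delta$.
Then $\BB_\mu=[0,\frac12]$ and $B_n=[\min(0,2\Delta),\frac12+\Delta]$, while
$z_n-z$ equals $\Delta$ on $[0,\pi)$ and $2\Delta$ on $[\pi,2\pi]$. Hence
\[
d_H(B_n,\BB_\mu)=\max(\Delta,-2\Delta),\qquad \dt(B_n,\BB_\mu)=2|\Delta| .
\]
These differ whenever $\Delta>0$. After multiplication by $\sqrt n$ they
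converge in distribution to $\max(\xi/2,-\xi)$ and to $|\xi|$, for $\xi$
standard Gaussian, and these two laws are different.
\end{exm}

\begin{exm}
Let $\mu$ be uniform, so that $\BB_\mu$ is a circle. Formula \eqref{eq:H} reads
\[
H(L\br)=\max\Big\{\sup_\theta\big|\Im(e^{-i\theta}G_\theta)\big|,\
d_H\big(\R^+\cup(G_{2\pi}+\R^-),\,\R\big)\Big\}\le\|G\| ,
\]
the second term reflecting the fact that $B_n$ is not closed. For
$f(t)=\frac12\sin(4\pi t)$,
\[
e^{-i\theta}Lf\Big(\frac{\theta}{2\pi}\Big)=\int_0^\theta e^{i(x-\theta)}\cos 2x\,dx
=\frac{2\sin2\theta-\sin\theta}3+i\,\frac{\cos2\theta-\cos\theta}3 .
\]
Thus $Lf(1)=0$ and $H(Lf)=2/3$, whereas $\|Lf\|>2/3$ (take $\theta=3\pi/4$).
The map $H$ is $1$-Lipschitz, and $\br$ lies in any given uniform neighbourhood
of $f$ with positive probability. The inequality $H(L\br)\le\|G\|$ is therefore
strict with positive probability, and the two laws are again different.
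\end{exm}

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:deriv}}

Write $Z=Z_\mu$ and $D_\eps=d_H(\BB^{\eps g},\BB_\mu)/\eps$. We only use that
$\varphi$ has one-sided limits of modulus~$1$. When $s$ and $s'$ tend to $t$,
both from the right (sign $+$) or both from the left (sign $-$), the value $t$
being allowed, this gives
\begin{equation}\label{eq:taylor}
Z(s')-Z(s)=(s'-s)\big(\varphi(t\pm)+o(1)\big).
\end{equation}

\subsubsection*{Lower bound}

Fix $x\in\BB_\mu$. The magnified curve $A^g_\eps=(\BB^{\eps g}-x)/\eps$ consists
of the points
\[
P^g_\eps(s)=\frac{Z(s)-x}{\eps}+g(s),\qquad s\in[0,1].
\]
If $Z(t)=x$ and $(s_\eps-t)/\eps\to r\in\R$, then \eqref{eq:taylor} shows that
$P^g_\eps(s_\eps)\to g(t)+r\varphi(t\pm)$, the sign being that of $r$. These
limits are exactly the points of $T^g(x)$.

Conversely, suppose that $P^g_\eps(s_\eps)$ is bounded along a sequence
$\eps\to0$, and extract a subsequence with $s_\eps\to t$. Then
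$Z(s_\eps)-x=O(\eps)$, so $Z(t)=x$, and $s_\eps-t=O(\eps)$ by
\eqref{eq:taylor}. Along a further subsequence, $P^g_\eps(s_\eps)$ therefore
converges to a point of $T^g(x)$. These two facts give
\begin{equation}\label{eq:blow}
d(y,A^g_\eps)\longrightarrow d(y,T^g(x))\qquad\text{for every }y\in\Com,
\end{equation}
and the same holds with $0$ in place of $g$. Since
$D_\eps\ge|d(y,A^g_\eps)-d(y,A^0_\eps)|$ for all $x$ and $y$, we obtain
$\liminf D_\eps\ge H(g)$.

\subsubsection*{Upper bound}

By compactness, there is $s_\eps\in[0,1]$ such that
\begin{equation}\label{eq:attained}
\eps D_\eps=\max\big\{d\big(Z(s_\eps)+\eps g(s_\eps),\BB_\mu\big),\
d\big(Z(s_\eps),\BB^{\eps g}\big)\big\}.
\end{equation}
Choose a sequence $\eps\to0$ along which $D_\eps$ tends to its upper limit,
$s_\eps\to t$, and $(s_\eps-t)/\eps\to r\in[-\infty,+\infty]$. Let $x=Z(t)$.

If $r$ is finite, $P^g_\eps(s_\eps)$ and $P^0_\eps(s_\eps)$ converge to points
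$y\in T^g(x)$ and $y'\in T^0(x)$. Distance functions being $1$-Lipschitz,
\eqref{eq:blow} and \eqref{eq:attained} give
\[
D_\eps\longrightarrow\max\{d(y,T^0(x)),\,d(y',T^g(x))\}\le H(g).
\]

If $r=\pm\infty$, set $u=\varphi(t\pm)$ and write $g(t)=(a+ic)u$ with $a$ and
$c$ real. The times $s_\eps+a\eps$ and $s_\eps-a\eps$ eventually lie in
$[0,1]$, on the same side of $t$ as $s_\eps$. By \eqref{eq:taylor} and the
continuity of $g$, the two differences
\[
(Z+\eps g)(s_\eps)-Z(s_\eps+a\eps)
\qquad\text{and}\qquad
(Z+\eps g)(s_\eps-a\eps)-Z(s_\eps)
\]
are equal to $icu\,\eps+o(\eps)$. Hence $\lim D_\eps\le|c|$ by
\eqref{eq:attained}, and it remains to see that $|c|\le H(g)$. The set
$Z^{-1}(x)$ is compact, and discrete by \eqref{eq:taylor}, so it is finite. Thus
$T^0(x)$ is a finite union of half-lines starting at $0$, one of which is
$\pm\R^+u$. For large $\lambda$, the point $g(t)\pm\lambda u$ of $T^g(x)$ is at
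distance $|c|$ from this half-line, and farther from the others. Therefore
$|c|\le d_H(T^g(x),T^0(x))\le H(g)$.\fin

\end{document}
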